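# Quantum Kernel Methods in Classical Form: A Sharp Bandwidth Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benchmarks indicate that tuned quantum kernels behave like classical ones, but they do not tell us for which circuits and bandwidths this must happen. We settle this question for independent features and encodings built from Pauli rotations and arbitrary fixed unitaries. Let $d$ features be uploaded $L$ times at bandwidth $c$. After one label-independent phase of measurements, every fidelity quantum kernel (FQK) and every standard projected quantum kernel (PQK) can be evaluated classically to root-mean-square error $\epsilon$ at cost $\mathrm{poly}(Ld,1/\epsilon)\,e^{O(c^2L^2d)}$. Previous guarantees for general circuits were polynomial only at constant error and in a narrower bandwidth range. For FQKs with $L=1$, the exponential factor disappears at every bandwidth. If the fixed gates are Clifford gates, no measurements are needed. An unconditional lower bound shows that $c^2L^2d=\Theta(\log d)$ is the exact threshold for polynomial-size surrogates of re-uploading FQKs at inverse-polynomial error.

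**Keywords:** quantum kernel methods, bandwidth tuning, classical surrogates, data re-uploading, matrix product states

## 1 Introduction

Quantum kernel methods (QKMs) compare data points through the quantum states that encode them (Havlíček et al. 2019; Huang et al. 2021). They offer an advantage on a task derived from the discrete logarithm (Liu et al. 2021). Generic encodings, however, generalize poorly (Kübler et al. 2021) and produce exponentially concentrated kernel values (Thanasilp et al. 2024). The usual remedy is to shrink the inputs by a bandwidth $c$ (Shaydulin and Wild 2022; Canatar et al. 2023).

Numerical work suggests that this remedy removes the advantage. Slattery et al. (2023) found small geometric differences between tuned FQKs and classical kernels. Schnabel and Roth (2024) trained more than 20,000 models. They identified the bandwidth as a decisive hyperparameter and saw no clear benefit from entanglement or over classical baselines. They left open how bandwidth, concentration and classical tractability are connected. Flórez-Ablan et al. (2025) then showed, numerically and in a separable toy model, that tuned kernels resemble Gaussian and polynomial kernels.

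Rigorous results are more restricted. Some treat a single family of circuits, such as two-layer IQP embeddings (Egginger et al. 2026) or the ZZ feature map (Tekeli 2026). Others depend on properties of the Fourier spectrum (Sahebi et al. 2025; Wang et al. 2026) or scale exponentially with the number of parameters (Lu et al. 2026). Shin et al. (2024) write quantum models as matrix product states, whose bond dimension can be exponential.

The closest general result is due to Lerch et al. (2024). For $m$ independent angles that are uniform in a patch of width $O(1/\sqrt m)$, they build a polynomial-size Taylor surrogate with *constant* error. The degree grows as the error shrinks or the patch widens, and the cost then becomes superpolynomial. Nair and Ferrie (2026) combine such Taylor expansions with tensor trains. Constant error does not guarantee that a kernel method is reproduced, since training inverts a large Gram matrix.

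In this work we avoid truncating the degree. We express a re-uploading circuit as a signed average of circuits that read each feature once, and we compress each of these onto a few sampled states. This gives polynomial cost at *inverse-polynomial* error, on patches as wide as $\sqrt{\log m/m}$, and we prove that this width is optimal. The trend reported by Schnabel and Roth for nine circuits on at most 15 qubits thereby obtains a rigorous counterpart for any depth, any number of qubits and any labels.

Section 2 fixes notation and Sec. 3 states our assumptions. The results follow in Sec. 4. Sections 5 and 6 discuss and summarize them, and the appendices contain the proofs.

## 2 Theoretical Background

### 2.1 Conventional Kernel Theory

For inputs $x^1,\dots,x^N$, let $K$ be the Gram matrix of a kernel $k$ and let $\mathbf k_x=(k(x^i,x))_i$. Given labels $\mathbf y$, kernel ridge regression (KRR) predicts $\mathbf k_x^T(K+\lambda I)^{-1}\mathbf y$. The geometric difference

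$$g(K_1\|K_2)=\big\|\sqrt{K_2}\,K_1^{-1}\sqrt{K_2}\big\|^{1/2}$$

limits how much the second kernel can improve on the first (Huang et al. 2021). Values near one exclude a substantial improvement.

### 2.2 Quantum Kernel Methods

An encoding circuit $U(x)$ on $n$ qubits defines the FQK

$$k^{\rm FQK}(x,x')=|\langle0|U(x')^\dagger U(x)|0\rangle|^2 .$$

For Pauli strings $O_1,\dots,O_{n_O}$, put $h_i(x)=\langle0|U(x)^\dagger O_iU(x)|0\rangle$. The associated PQK is

$$k^{\rm PQK}(x,x')=\kappa\big(h(x)-h(x')\big).$$

We assume that the outer kernel $\kappa$ is $\Lambda$-Lipschitz with $\kappa(0)=1$. This holds for the Gaussian, Matérn-3/2 and rational quadratic kernels.

Both kernels are functions of circuit amplitudes. It therefore suffices to study

$$a(x)=\langle0|U(x)|0\rangle .$$

## 3 Study Design

### 3.1 Models

We consider circuits

$$U(x)=W_m\,e^{-i\theta_m(x)P_m/2}\,W_{m-1}\cdots W_1\,e^{-i\theta_1(x)P_1/2}\,W_0 ,$$

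where the $P_t$ are Pauli strings and the $W_t$ are arbitrary fixed unitaries. Trainable gates with fixed parameters belong to the $W_t$.

The data gates are partitioned into sets $T_0,T_1,\dots,T_d$. For $t\in T_j$ with $j\ge1$, the angle $\theta_t$ is any function of the feature $x_j$. Angles in $T_0$ may depend on all of $x$.

### 3.2 Data Distributions

We make the following assumptions.

- **(A1)** The features $x_1,\dots,x_d$ are independent. Each may be a vector with arbitrary internal correlations.
- **(A2)** Each feature is declared *free* or *bounded*. A free feature has $T_j=\{t\}$ and $\mathbb E\sin\theta_t=0$, with no restriction on the size of the angle. A bounded feature has $|\theta_t|\le\vartheta_t<\pi$ and $\mathbb E\tan(\theta_t/2)=0$ for all $t\in T_j$.
- **(A3)** Gates in $T_0$ satisfy $|\theta_t|\le\vartheta_t<\pi$.

Symmetrically distributed angles meet both centering conditions. Otherwise one moves a constant offset into $W_t$. For a free feature the offset is $\arg\mathbb Ee^{i\theta_t}$. For an angle confined to an interval shorter than $\pi$, the intermediate value theorem provides an offset inside that interval. We regard these offsets, and $\mathbb E\sin^2(\theta_t/2)$ for free features, as known.

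Take $\vartheta_t>0$, and set $b_t=\tan(\vartheta_t/2)$ and $B_j=\sum_{t\in T_j}b_t$. The *load* of the circuit is

$$s=\sum_{j\ \rm bounded}B_j^2+\sum_{t\in T_0}b_t .$$

Our standard example has symmetric features in $[-1,1]$, each uploaded at most $L$ times with angle $\pm cx_j$, where $c\le1$. Then

$$s\le dL^2\tan^2(c/2)\le0.3\,c^2L^2d .$$

The embedding width of Schnabel and Roth is $w_e=2c$.

The ZZ feature map also fits this setting. Its angle $2(\pi-cx_i)(\pi-cx_j)$ splits into four commuting rotations, and only the term $2c^2x_ix_j$ belongs to $T_0$. For nearest-neighbour couplings, $L$ layers and small $c$, the load is again $O(c^2L^2d)$.

### 3.3 Setup and Cost Model

A *surrogate* is a classically evaluable function produced by a randomized construction. Its *error* is the root-mean-square deviation from the target, taken over the construction and the input. For kernels, the input is a pair of independent data points. We write $\|\cdot\|_2$ for the $L^2$ norm over the input alone.

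The construction may estimate the overlaps $\langle\phi_S|\phi_{S'}\rangle$ and $\langle0|\phi_S\rangle$ by Hadamard tests. Here, for $S\subseteq\{1,\dots,m\}$,

$$|\phi_S\rangle=W_mP_m^{[m\in S]}\cdots W_1P_1^{[1\in S]}W_0|0\rangle .$$

These states contain no data. We count Hadamard tests and classical arithmetic operations, and we assume that the angles are easy to evaluate.

## 4 Results

### 4.1 Model Performance

**Theorem 1.** *Assume (A1)–(A3) and let $0<\epsilon\le1$. Put*

$$R=\lceil16e^{3s}/\epsilon^2\rceil,\qquad\chi=d^2R .$$

*The amplitude $a$ has a surrogate $\hat a$ with $|\hat a|\le1$ and error at most $\epsilon$, with the following properties.*

1. *Up to a final projection onto the unit disc, $\hat a$ is a weighted sum of $R$ matrix products of bond dimension $\chi$. One evaluation takes $O(R(m+d\chi^2))$ operations.*
2. *The construction takes $\mathrm{poly}(m,d,e^s,1/\epsilon)$ Hadamard tests and operations.*
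3. *If all $W_t$ are Clifford circuits, the tests can be replaced by classical computations of polynomial cost.*

The proof is given in Appendix A. The size of the surrogate does not depend on $n$, on the depth of the $W_t$, or on the entanglement they create.

**Corollary 2.** *The FQK of $U$ has a surrogate with error $\epsilon$ and cost $\mathrm{poly}(m,d,e^s,1/\epsilon)$. If all features are declared bounded, the same holds for each $h_i$. It then also holds for the PQK, with additional polynomial dependence on $n_O$ and $\Lambda$.*

Because the dependence on $1/\epsilon$ is polynomial, we can reproduce the trained model itself.

**Corollary 3.** *Let $N$ training inputs and a test input be drawn independently, and let $\lambda,\xi,\delta\in(0,1]$. Use a surrogate from Corollary 2 with error $\epsilon=\sqrt\delta\,\xi\lambda^2/(4N^2)$. Form the symmetric Gram matrix $\hat K$ from its values above the diagonal, and put ones on the diagonal. With probability at least $1-\delta$:*

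- *the quantum and classical KRR predictions differ by at most $\xi$, simultaneously for all $\mathbf y\in[-1,1]^N$;*
- $g(\hat K+\lambda I\,\|\,K+\lambda I)^2\le1+\xi$.

Both corollaries are proved in Appendix B.

### 4.2 Influence of the Bandwidth

In the standard example, the cost is polynomial whenever $c^2L^2d=O(\log d)$. The next result shows that this range cannot be enlarged.

**Theorem 4.** *Let the features be independent and uniform on $[-1,1]$, and let $0<c\le1$. Put $r=\lfloor d/\lceil c^{-2}\rceil\rfloor$, and take an integer $1\le q\le r$ and $\epsilon\le49^{-q}/8$. There is a family of circuits, each uploading every feature at most twice with angles $\pm cx_j$, with the following property. Any set of functions that approximates each FQK of the family to within $\epsilon$ in $\|\cdot\|_2$ has at least*

$$\frac1{\sqrt2}\exp\!\left[\frac1{16}\Big(\frac r{49q}\Big)^{q}\right]$$

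*elements. The same bound holds for the expectation value of one Pauli operator in circuits with a single upload.*

The proof is given in Appendix C. Up to an additive constant, the logarithm of this number is a lower bound on the bit length of a surrogate, however it is constructed. Two consequences follow.

**The threshold is sharp.** Take $\epsilon=1/d$ and $q=\lfloor\log_{49}(d/8)\rfloor$. Since $r\ge\lfloor c^2d/2\rfloor$, the required length is $d^{\omega(1)}$ as soon as $c^2d/\log d\to\infty$. Repeating each gate $\lfloor L/2\rfloor$ times replaces $c$ by $c\lfloor L/2\rfloor$. Hence, for $2\le L\le\mathrm{poly}(d)$ and $cL\le1$, *all FQKs with at most $L$ uploads have polynomial-size surrogates at error $1/d$ if and only if*

$$c^2L^2d=O(\log d).$$

**The factor $e^{O(s)}$ is necessary.** Fix any constant $A$. Take $c=1$ and $q=\lfloor\alpha d\rfloor$ with $\alpha=49^{-A-1}/e$, and put $\epsilon=49^{-q}/8$. Then $(r/49q)^q\ge(8\epsilon)^{-A}e^q$, where $q=\Omega(s)$. So no size bound of the form $(d/\epsilon)^Ae^{o(s)}$ is valid.

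The threshold also connects to concentration. For uniform features, the separable kernel $\prod_j\cos^2(cL(x_j-x_j')/2)$ has mean

$$\left[\frac12+\frac{\sin^2(cL)}{2(cL)^2}\right]^d=e^{-\Theta(c^2L^2d)}\qquad(cL\le1).$$

Thus the bandwidths that keep this reference kernel inverse-polynomially large are exactly those at which every entangled kernel with $L\ge2$ uploads has a small surrogate.

### 4.3 Influence of Encoding Circuits

Free features do not contribute to the load. Corollary 2 therefore gives the following.

**Corollary 5.** *If independent features each enter through one Pauli rotation, the FQK has a surrogate of cost $\mathrm{poly}(d,1/\epsilon)$ at every bandwidth, whatever the fixed unitaries are.*

By Theorem 4, this fails for FQKs with two uploads. It also fails for the features of a PQK with one upload, because $U^\dagger OU$ reads each feature twice. This is a structural difference between the two kernel families.

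Part 3 of Theorem 1 covers, for example, layers of $R_X(cx_j)$ separated by CNOT gates, with symmetric features. Below the threshold, both kernels of such circuits are computable from the circuit description alone.

For general $W_t$, some quantum step is unavoidable unless $\mathsf{BQP}=\mathsf{BPP}$. Indeed, the circuit $e^{-icx_1Z_1/2}W_0$ has the FQK

$$1-(1-\langle Z_1\rangle^2)\sin^2\big(c(x_1-x_1')/2\big).$$

For $c\ge1/\mathrm{poly}$, an accurate surrogate reveals $\langle Z_1\rangle^2$ for the arbitrary state $W_0|0\rangle$.

### 4.4 Analysis of Correlated Features

For Gaussian data, independence can be dropped.

**Proposition 6.** *Suppose the angle vector is Gaussian with known mean and known covariance $C\preceq\Delta$, where $\Delta$ is diagonal. Then $a$ has a surrogate with error $\epsilon$ and cost $\mathrm{poly}(m,e^{\operatorname{tr}\Delta},1/\epsilon)$.*

The proof is given in Appendix D. If $x\sim\mathcal N(0,\Sigma)$ is uploaded at most $L$ times with angles $\pm cx_j$, we may take $\Delta=c^2L\|\Sigma\|I$. Both kernels then have polynomial cost for $c^2L^2d\,\|\Sigma\|=O(\log d)$.

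For a completely arbitrary distribution on $[-1,1]^d$, we treat $x$ as one vector-valued feature and put all gates in $T_0$. This gives polynomial cost for $cLd=O(\log d)$. For $L=2$, this smaller range is also optimal, as shown at the end of Appendix C.

## 5 Discussion

Below the threshold, a quantum device can supply at most a polynomial-size table that is independent of the labels. Training and prediction can then be done classically. The matrices in this table act on $\log_2\chi=O(s+\log(d/\epsilon))$ qubits, however entangled the encoded states are. This is consistent with the weak effect of entanglement seen by Schnabel and Roth (2024) and by Bowles et al. (2024). It does not prove that a fixed product-state kernel always performs equally well.

Our results have several limitations.

- The polynomials are large and unoptimized. The theorems concern scaling, and we report no simulations.
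- The guarantees are averages over the data distribution. Near the threshold they need independent or Gaussian features.
- We require Pauli rotations and Hadamard tests. Lerch et al. (2024) allow more general parameterized channels.
- The hard circuits of Theorem 4 contain a fixed unitary of unrestricted gate count. This is unavoidable in a counting argument. Whether polynomial-size circuits become hard at the same threshold remains open.

## 6 Conclusion

For independent features, bandwidth-tuned FQKs and PQKs have polynomial-size classical surrogates at inverse-polynomial error throughout the range $c^2L^2d=O(\log d)$. For re-uploading FQKs this range is exact, and single-upload FQKs are tractable at every bandwidth. An FQK advantage that survives one preprocessing phase therefore requires strongly dependent features, or re-uploading above the threshold.

## Appendix A: Proof of Theorem 1

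### A.1 Removing Re-uploads

The first step uses quasiprobability sampling (Pashayan et al. 2015). It also uses the device of merging zeroth- and first-order terms into one rotation, as in Wan et al. (2022). Here we apply it across the uploads of each feature.

**Lemma A1.** *There are a number $Z\le e^s$ and an efficiently samplable variable $\omega$, independent of $x$, such that for every $x$*

$$a(x)=Z\,\mathbb E_\omega[w_\omega(x)F_\omega(x)],\qquad|w_\omega(x)|\le1 .$$

*The weight $w_\omega(x)$ is computable in $O(m)$ operations, and*

$$F_\omega=\langle0|V_D(\alpha_DI-i\beta_DQ_D)\cdots V_1(\alpha_1I-i\beta_1Q_1)V_0|0\rangle,\qquad D\le d .$$

*Here the $V_l$ are fixed unitaries and the $Q_l$ are Pauli strings. The pairs of real functions $(\alpha_l,\beta_l)$ depend on distinct features. There are known numbers $p_l\in[0,1]$ and $N_l\ge1$ with*

$$\mathbb E\,\alpha_l\beta_l=0,\qquad\mathbb E\,\alpha_l^2\le N_l(1-p_l),\qquad\mathbb E\,\beta_l^2\le N_lp_l,\qquad\prod_lN_l\le e^s.\tag{A1}$$

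*Proof.* We leave the gates of free features unchanged. They satisfy (A1) with $(\alpha,\beta)=(\cos\frac{\theta_t}2,\sin\frac{\theta_t}2)$, $N=1$ and $p=\mathbb E\sin^2\frac{\theta_t}2$.

Every other gate equals $\cos(\theta_t/2)(I-i\tau_tP_t)$, where $\tau_t=\tan(\theta_t/2)$ and $|\tau_t|\le b_t$. We move the cosines into $w_\omega$.

The amplitude is multilinear in the operators that occupy the $m$ gate positions. For a bounded feature with $T_j\ne\emptyset$, expanding over its positions gives

$$\bigotimes_{t\in T_j}(I-i\tau_tP_t)=\sum_{t\in T_j}\frac{b_t}{B_j}\Big[I-i\frac{B_j\tau_t}{b_t}P_t\Big]_t+\sum_{\substack{S\subseteq T_j\\|S|\ge2}}b^S\,\frac{\tau^S}{b^S}\,[-iP]_S .$$

Here $b^S=\prod_{t\in S}b_t$, and $\tau^S$ is defined likewise. The bracket $[-iP]_S$ places $-iP_t$ at each $t\in S$. Positions not named in a bracket carry the identity.

The nonnegative coefficients $b_t/B_j$ and $b^S$ sum to

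$$Z_j=\prod_{t\in T_j}(1+b_t)-B_j\le e^{B_j}-B_j\le e^{B_j^2}.$$

The last inequality is clear for $B_j\ge1$. For $B_j\le1$ it follows from $e^{B}\le1+B+B^2$.

We select one term with probability equal to its coefficient divided by $Z_j$. This can be done in polynomial time by dynamic programming.

- A term of the first kind leaves one data-dependent gate. It satisfies (A1) with $(\alpha,\beta)=(1,B_j\tau_t/b_t)$, $N=1+B_j^2\le e^{B_j^2}$ and $p=B_j^2/N$.
- A term of the second kind leaves only fixed gates. Its scalar $\tau^S/b^S\in[-1,1]$ goes into $w_\omega$.

For $t\in T_0$, we select $I$ with probability $1/(1+b_t)$. Otherwise we select $-iP_t$ and put $\tau_t/b_t$ into $w_\omega$. The normalization is $1+b_t\le e^{b_t}$.

All selections are independent, and $Z$ is the product of their normalizations. ∎

For $z\in\{0,1\}^D$, define

$$\Phi_z(x)=\prod_l\alpha_l^{1-z_l}\beta_l^{z_l},\qquad\pi(z)=\prod_l(1-p_l)^{1-z_l}p_l^{z_l}.$$

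By independence and Eq. (A1), the $\Phi_z$ are orthogonal and $\|\Phi_z\|_2^2\le e^s\pi(z)$. Hence every function $\psi$ on $\{0,1\}^D$ satisfies

$$\Big\|\sum_z\psi(z)\Phi_z\Big\|_2^2\le e^s\,\mathbb E_{z\sim\pi}|\psi(z)|^2.\tag{A2}$$

Now define the unitaries $G_l(z_l)=V_l(-iQ_l)^{z_l}$, and put $v_0=V_0|0\rangle$. Then

$$F_\omega=\sum_zf(z)\Phi_z,\qquad f(z)=\langle0|G_D(z_D)\cdots G_1(z_1)\,v_0 .$$

Since $|f|\le1$, Eq. (A2) gives $\|F_\omega\|_2^2\le e^s$.

### A.2 Compressing a Circuit That Reads Each Feature Once

We truncate one cut at a time, as is usual for matrix product states (Verstraete and Cirac 2006). The retained spaces come from samples, in the spirit of cross approximation (Oseledets and Tyrtyshnikov 2010). The error at one cut is bounded by the leave-one-out argument of Mourtada and Rosasco (2022), which we reproduce.

Put $v_l(z)=G_l(z_l)\cdots G_1(z_1)v_0$. Independently for each $l=1,\dots,D$, draw $\chi$ strings from $\pi$. Let $X_l$ be the matrix whose columns are the corresponding vectors $v_l$, and set

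$$A_l=(I+X_l^\dagger X_l)^{-1/2}.$$

At the ends, set $X_0=v_0$, $X_{D+1}=|0\rangle$, $A_0=A_{D+1}=1$ and $G_{D+1}=I$. Define

$$M_l(z_l)=A_l\,X_l^\dagger G_l(z_l)X_{l-1}\,A_{l-1},\qquad\tilde f(z)=M_{D+1}M_D(z_D)\cdots M_1(z_1).$$

Since $\|X_lA_l\|\le1$, every $M_l$ is a contraction.

**Lemma A2.** *Averaged over $z\sim\pi$ and the samples, $\mathbb E|f-\tilde f|^2\le D^2/\chi$.*

*Proof.* Let

$$\Pi_l=X_lA_l^2X_l^\dagger=I-(I+X_lX_l^\dagger)^{-1},$$

so that $0\preceq\Pi_l\preceq I$. Then $\tilde f=\langle0|\Pi_DG_D\cdots\Pi_1G_1v_0$. Telescoping gives

$$f-\tilde f=\sum_{l=1}^Du_l^\dagger(I-\Pi_l)v_l(z),\qquad u_l^\dagger=\langle0|\Pi_DG_D\cdots\Pi_{l+1}G_{l+1}.$$

The vector $u_l$ has norm at most one. It depends only on bits and samples with index greater than $l$, so it is independent of $v_l(z)$ and $X_l$. We condition on it.

Write $\varphi_0=v_l(z)$, and let $\varphi_1,\dots,\varphi_\chi$ be the columns of $X_l$. These are i.i.d. unit vectors. Put

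$$H=I+\sum_{i=0}^\chi\varphi_i\varphi_i^\dagger,\qquad H_0=H-\varphi_0\varphi_0^\dagger .$$

Then $I-\Pi_l=H_0^{-1}$. The Sherman–Morrison formula gives

$$H_0^{-1}\varphi_0=(1+\varphi_0^\dagger H_0^{-1}\varphi_0)\,H^{-1}\varphi_0 ,$$

and the prefactor is at most 2. By exchangeability of the $\varphi_i$,

$$\mathbb E|u_l^\dagger H_0^{-1}\varphi_0|^2\le\frac4{\chi+1}\,\mathbb E\,u_l^\dagger H^{-1}(H-I)H^{-1}u_l\le\frac1{\chi+1}.$$

The last step uses $(t-1)/t^2\le1/4$. Minkowski's inequality over the $D$ terms completes the proof. ∎

**Lemma A3.** *Suppose all entries of $X_l^\dagger X_l$ and $E_l=X_l^\dagger G_l(z_l)X_{l-1}$ are estimated to within $\eta$, with Hermitian estimates of the former. Suppose also that $6(D+1)\chi^2\eta\le1$. Then the resulting product $\hat f$ satisfies, for all $z$,*

$$|\hat f(z)-\tilde f(z)|\le12(D+1)\chi^2\eta .$$

*Proof.* Each estimated matrix has operator-norm error at most $\chi\eta\le1/2$. The estimate of $I+X_l^\dagger X_l$ is therefore $\succeq I/2$, and $\|\hat A_l\|\le\sqrt2$.

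The representation $Y^{-1/2}=\frac2\pi\int_0^\infty(Y+t^2)^{-1}dt$ and the resolvent identity give

$$\|\hat A_l-A_l\|\le\tfrac12\big(\tfrac12\big)^{-3/2}\chi\eta=\sqrt2\,\chi\eta .$$

Moreover,

$$\hat M_l-M_l=\hat A_l(\hat E_l-E_l)\hat A_{l-1}+(\hat A_l-A_l)E_l\hat A_{l-1}+A_lE_l(\hat A_{l-1}-A_{l-1}).$$

Using $\|E_l\|\le\chi$ and $\|A_l\|\le1$, we get

$$\|\hat M_l-M_l\|\le2\chi\eta+2\chi^2\eta+\sqrt2\,\chi^2\eta\le6\chi^2\eta .$$

Since the $M_l$ are contractions, the product changes by at most $(1+6\chi^2\eta)^{D+1}-1\le12(D+1)\chi^2\eta$. ∎

### A.3 Assembling the Surrogate

Draw $\omega_1,\dots,\omega_R$ independently, and apply Sec. A.2 to each with $\chi=d^2R$. By unitarity, every required matrix entry is one of the overlaps of Sec. 3.3, up to a known phase. There are $O(Rd\chi^2)$ of them. We estimate all of them to precision

$$\eta=\frac{\epsilon\,e^{-3s/2}}{48(d+1)\chi^2},$$

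with total failure probability at most $\epsilon^2/64$. By Hoeffding's inequality, polynomially many tests suffice. If an estimate of $I+X_l^\dagger X_l$ is not positive definite, which happens only upon failure, we output the zero function.

Otherwise we put

$$\hat F_\omega=\sum_z\hat f(z)\Phi_z=\hat M_{D+1}\prod_{l=D}^{1}\big(\alpha_l\hat M_l(0)+\beta_l\hat M_l(1)\big).$$

We define $\hat a$ as the projection of $\frac ZR\sum_{i=1}^Rw_{\omega_i}\hat F_{\omega_i}$ onto the unit disc. Since $|a|\le1$, this projection cannot increase the error.

By the triangle inequality, the error is at most the sum of four contributions.

1. Sampling $\omega$ contributes at most $Ze^{s/2}/\sqrt R\le\epsilon/4$. This follows from Lemma A1 and $\|F_\omega\|_2^2\le e^s$.
2. Replacing $f$ by $\tilde f$ contributes at most $Ze^{s/2}d/\sqrt\chi\le\epsilon/4$. This follows from Eq. (A2), Lemma A2 and $|w_\omega|\le1$.
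3. When the estimates succeed, replacing $\tilde f$ by $\hat f$ contributes at most $12Ze^{s/2}(d+1)\chi^2\eta\le\epsilon/4$. This follows from Eq. (A2) and Lemma A3.
4. Failure contributes at most $2\sqrt{\epsilon^2/64}=\epsilon/4$.

Each summand takes $O(m+d\chi^2)$ operations to evaluate. Rounding the stored matrices is a perturbation of the kind treated in Lemma A3, so polynomially many bits suffice to store them. This proves parts 1 and 2.

For Clifford $W_t$, the overlaps are inner products of stabilizer states prepared by known circuits. These are computable in polynomial time, including their phases (Bravyi et al. 2019). This proves part 3. ∎

## Appendix B: Proofs of the Corollaries

*Corollary 2.* The circuit $U(x')^\dagger U(x)$ has $2d$ independent features. Free features remain free, and the load is $2s$. Apply Theorem 1 and use

$$\big||a|^2-|\hat a|^2\big|\le2|a-\hat a| .$$

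In $U(x)^\dagger O_iU(x)$ every data gate occurs twice, so the load is at most $4s$. Take $\hat h_i=\operatorname{Re}\hat a$. If each $\hat h_i$ has error $\epsilon'$, then $\kappa(\hat h(x)-\hat h(x'))$ has error at most $2\Lambda\sqrt{n_O}\,\epsilon'$. ∎

*Corollary 3.* The off-diagonal entries of $K$ and the entries of $\mathbf k_x$ number $N^2$ in total. Hence

$$\mathbb E\big[\|K-\hat K\|_F^2+\|\mathbf k_x-\hat{\mathbf k}_x\|^2\big]\le N^2\epsilon^2 .$$

By Markov's inequality, with probability at least $1-\delta$ both norms are at most

$$\Gamma=N\epsilon/\sqrt\delta=\xi\lambda^2/(4N).$$

On this event $\|(\hat K+\lambda I)^{-1}\|\le2/\lambda$. Also $\|\mathbf k_x\|\le\sqrt N$ and $\|\mathbf y\|\le\sqrt N$. By the resolvent identity, the predictions differ by at most

$$\frac{2\Gamma\sqrt N}\lambda+\frac{2N\Gamma}{\lambda^2}\le\xi .$$

Finally, $\hat K+\lambda I\succeq(1-\Gamma/\lambda)(K+\lambda I)$. This gives $g^2\le(1-\xi/4)^{-1}\le1+\xi$. ∎

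## Appendix C: Proof of Theorem 4

**Blocks.** Form $r$ disjoint blocks of $\ell=\lceil c^{-2}\rceil$ features. Let $\xi_i$ be $c$ times the sum of the features in block $i$. The $\xi_i$ are independent and symmetric. Using $\sin t/t\le e^{-t^2/6}$ on $(0,\pi]$, we find

$$v:=\mathbb E\sin^2\xi_i=\frac12\Big[1-\Big(\frac{\sin2c}{2c}\Big)^\ell\Big]\ge\frac{1-e^{-2/3}}2>\frac15 .$$

The functions $u_S=v^{-|S|/2}\prod_{i\in S}\sin\xi_i$, for $S\subseteq\{1,\dots,r\}$, are orthonormal.

**Circuits.** Let $\mathcal M=\binom rq\ge(r/q)^q$. For signs $\nu=(\nu_S)_{|S|=q}$ and $z\in\{\pm1\}^r$, put

$$p_\nu(z)=\mathcal M^{-1/2}\sum_{|S|=q}\nu_S\prod_{i\in S}z_i,\qquad u_\nu=\mathcal M^{-1/2}\sum_{|S|=q}\nu_Su_S .$$

Let $G_\nu$ be the diagonal unitary with entries $\operatorname{sign}p_\nu(z)$, where $\operatorname{sign}0=1$. Let $V(x)=\bigotimes_iR_Y(\pi/2-\xi_i)$, which uploads each feature at most once. Define

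$$h_\nu(x)=\langle0|V(x)^\dagger G_\nu V(x)|0\rangle .$$

Prepare an ancilla in $|+\rangle$, apply $V(x)$, and apply $G_\nu$ controlled on the ancilla. The ancilla then has $\langle X\rangle=h_\nu(x)$. This is the single-upload family.

Appending $V(x)^\dagger$ gives the two-upload family, with states $\rho_\nu(x)$. For the operator $O=X\otimes|0\rangle\langle0|$ we have

$$\operatorname{tr}[O\rho_\nu(x)]=h_\nu(x),\qquad\|O\|_F^2=2 .$$

**Each kernel detects its own signs.** Measuring $V(x)|0\rangle$ yields independent outcomes $z_i$ with means $\sin\xi_i$. Expanding $\operatorname{sign}p_\nu$ in monomials therefore gives

$$\langle h_\nu,u_\nu\rangle=v^{q/2}\,\mathbb E_z|p_\nu(z)|,$$

where $z$ is uniform.

Bonami's lemma states that $\mathbb Ep^4\le9^q(\mathbb Ep^2)^2$ for multilinear $p$ of degree at most $q$ in uniform signs (O'Donnell 2014, Ch. 9). Since $\mathbb Ep_\nu^2=1$, Hölder's inequality yields $\mathbb E|p_\nu|\ge3^{-q}$. Thus

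$$\langle h_\nu,u_\nu\rangle\ge(3\sqrt5)^{-q}\ge7^{-q}.$$

Let $\mathcal K_\nu$ be the integral operator of the FQK. By the Cauchy–Schwarz inequality,

$$\langle u_\nu,\mathcal K_\nu u_\nu\rangle=\big\|\mathbb E_x[u_\nu\rho_\nu]\big\|_F^2\ge\tfrac12\langle h_\nu,u_\nu\rangle^2\ge\tfrac12\,49^{-q}.$$

**No function serves many sign vectors.** Suppose one function is within $\epsilon$ of the FQK of some fixed $\nu'$. If it is also within $\epsilon$ of the FQK of $\nu$, then $\|\mathcal K_\nu-\mathcal K_{\nu'}\|\le2\epsilon$. Consequently

$$\langle u_\nu,\mathcal K_{\nu'}u_\nu\rangle\ge\tfrac14\,49^{-q}.\tag{C1}$$

The left side equals $\nu^TB\nu/\mathcal M$, where $B_{SS'}=\langle u_S,\mathcal K_{\nu'}u_{S'}\rangle$. The matrix $B$ is positive semidefinite, and its trace is at most one by Bessel's inequality.

Now let $\nu$ be uniformly random. For a unit vector $w$ and a standard normal variable $\gamma$,

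$$\mathbb Ee^{(w\cdot\nu)^2/4}=\mathbb Ee^{\gamma\,w\cdot\nu/\sqrt2}\le\mathbb Ee^{\gamma^2/4}=\sqrt2 .$$

Diagonalizing $B$ and applying Jensen's inequality gives $\mathbb Ee^{\nu^TB\nu/4}\le\sqrt2$. By Markov's inequality, Eq. (C1) holds for at most a fraction

$$\sqrt2\,\exp(-\mathcal M\,49^{-q}/16)$$

of all $\nu$. The number of approximating functions is at least the inverse of this fraction, which proves the claim for FQKs.

For expectation values, use instead the kernel $h_\nu(x)h_\nu(x')$. It is positive semidefinite with trace at most one, and its quadratic form at $u_\nu$ is at least $49^{-q}$. If $h_\nu$ and $h_{\nu'}$ share an $\epsilon$-approximation, their kernels differ by at most $4\epsilon$. So Eq. (C1) holds again, and the count is unchanged. ∎

**Dependent features.** Take instead $\ell=\lceil1/c\rceil$, and let all features in a block equal one uniform variable. Then

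$$v=\tfrac12\Big[1-\frac{\sin2c\ell}{2c\ell}\Big]\ge\tfrac14 .$$

The proof goes through with $r\ge\lfloor cd/2\rfloor$. Surrogates at error $1/d$ thus need superpolynomial size when $cd/\log d\to\infty$.

## Appendix D: Proof of Proposition 6

We use a Gaussian decoupling of Hubbard–Stratonovich type. Absorb the mean into the $W_t$, and regard $a$ as a function of $\theta\in\mathbb R^m$.

Let $\zeta\sim\mathcal N(0,C)$ and $\zeta'\sim\mathcal N(0,\Delta-C)$ be independent of each other and of $\theta$. The components of $\zeta+\zeta'$ are independent. For $t\sim\mathcal N(0,\sigma^2)$ we have $\mathbb Ee^{-itP/2}=e^{-\sigma^2/8}I$. Hence, for each $\theta$,

$$a(\theta)=e^{\operatorname{tr}\Delta/8}\,\mathbb E_{\zeta,\zeta'}\,a(\theta+\zeta'+\zeta).$$

The vector $\theta+\zeta'$ has law $\mathcal N(0,\Delta)$ and is independent of $\zeta$. For fixed $\zeta$, the last amplitude is therefore a circuit with $m$ free features and load zero. Theorem 1 provides a surrogate $\hat a_\zeta$ for it with any error $\epsilon'$.

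Draw $R$ independent pairs $(\zeta_i,\zeta_i')$ and output

$$\frac{e^{\operatorname{tr}\Delta/8}}R\sum_{i=1}^R\hat a_{\zeta_i}(\theta+\zeta_i'),$$

projected onto the unit disc. Since $|a|\le1$, the error is at most $e^{\operatorname{tr}\Delta/8}(R^{-1/2}+\epsilon')$. It suffices to make both $R^{-1/2}$ and $\epsilon'$ at most $\epsilon\,e^{-\operatorname{tr}\Delta/8}/2$. ∎
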